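\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\covN}{\operatorname{cov}(\mathcal{N})}
\newcommand{\KK}{K\!K}
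\newcommand{\UKK}{\overline{U\!K\!K}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{Unbounded $\KK$-theory beyond separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Dungen and Mesland proved that the bounded transform $\UKK(A,B)\to\KK(A,B)$ is an isomorphism for separable $A$. We find the optimal size condition in this theorem. The map is an isomorphism whenever the density of $A$ is below the bounding number $\fb$. For a unital type~I algebra of density $\fb$ it is neither injective nor surjective, already for $B=\C$. Both failures also occur for a commutative algebra, and the Toeplitz class of the Fock space, taken over its maximal symbol algebra, has no unbounded representative. Finally, we show that it is consistent for every commutative algebra of density $\fb$ to have a surjective bounded transform in even $K$-homology.
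\end{abstract}

\section*{Introduction}

For a separable $C^*$-algebra $A$, Baaj and Julg \cite{BJ83} showed that every class in Kasparov's group $\KK(A,B)$ \cite{Kas80} arises from an unbounded operator $\D$ through the bounded transform $F_\D=\D(1+\D^2)^{-1/2}$. Van den Dungen and Mesland \cite{DM20} turned this into a description of the group itself. For any $\sigma$-unital $A$ and $B$, they built an abelian group $\UKK(A,B)$ from homotopy classes of unbounded cycles, without choosing a dense subalgebra of $A$. Their main theorem says that
\[
\beta\colon\UKK(A,B)\to\KK(A,B),\qquad [(E,\D)]\mapsto[(E,F_\D)],
\]
is an isomorphism if $A$ is separable. Neither group needs separability for its definition, and non-separable symbol algebras are common in index theory. This leaves the following problem.

\begin{question}
Is $\beta$ an isomorphism for every $\sigma$-unital $A$? If not, how large may $A$ be?
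\end{question}

We answer both parts. Write $\dens A$ for the least cardinality of a dense subset of $A$. A family $\mathcal F\subset\N^\N$ is \emph{unbounded} if for every $g\in\N^\N$ some $f\in\mathcal F$ satisfies $f(n)>g(n)$ for infinitely many $n$. The \emph{bounding number} $\fb$ is the least cardinality of such a family. It is uncountable and at most the continuum $\fc$, and Martin's axiom implies $\fb=\fc$ (see \cite{Bls10}).

\begin{main}\label{main:iso}
If $\dens A<\fb$, then $\beta\colon\UKK(A,B)\to\KK(A,B)$ is an isomorphism for every $B$.
\end{main}

\begin{main}\label{main:sharp}
There is a unital type~I $C^*$-algebra $A$ with $\dens A=\fb$ for which the map $\beta\colon\UKK(A,\C)\to\KK(A,\C)$ is neither injective nor surjective.
\end{main}

Thus, for an infinite cardinal $\kappa$, the theorem of \cite{DM20} extends to all algebras of density at most $\kappa$ \emph{if and only if} $\kappa<\fb$. Under Martin's axiom it extends to every density below $\fc$, while under the continuum hypothesis it already fails at $\aleph_1$. The threshold is the same for injectivity and for surjectivity, and it does not move if $A$ is required to be nuclear.

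The obstruction behind Theorem~\ref{main:sharp} is that an unbounded cycle provides a quasicentral approximate unit which is a \emph{sequence}. This forces all unbounded cycles to vanish on a certain ideal that bounded cycles do detect. No nonzero ideal of a commutative algebra can behave in this way, since characters are unbounded cycles. A second argument, based on weak compactness, shows that the answer is negative for spaces too.

\begin{main}\label{main:comm}
\begin{enumerate}
\item There is a compact Hausdorff space $X$ with $\dens C(X)=\fc$ for which $\beta\colon\UKK(C(X),\C)\to\KK(C(X),\C)$ is neither injective nor surjective.
\item Let $P$ be the projection of $L^2(\C,e^{-|z|^2}dx\,dy)$ onto the entire functions, and let $A$ consist of all $a\in L^\infty(\C)$ with $[P,a]$ compact. The class of the odd Fredholm module $2P-1$ in $\KK(A,\Cl_1)$ is not represented by any unbounded cycle.
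\end{enumerate}
\end{main}

One would like a single example which is commutative and has density $\fb$. The usual axioms of set theory do not provide one. Let $\covN$ be the least number of Lebesgue null sets needed to cover $[0,1]$.

\begin{main}\label{main:random}
If $A$ is commutative, trivially graded and $\dens A<\covN$, then $\beta\colon\UKK(A,\C)\to\KK(A,\C)$ is surjective.
\end{main}

In the random real model we have $\fb=\aleph_1<\covN=\fc$ \cite[\S11.4]{Bls10}. There, `type~I' cannot be replaced by `commutative' in Theorem~\ref{main:sharp}, and the density in Theorem~\ref{main:comm}(1) is the least possible. In general, the least density of a commutative counterexample to surjectivity for $B=\C$ lies between $\max\{\fb,\covN\}$ and $\fc$. We do not determine it further.

We now discuss earlier work. Kaad \cite{Kaa20} recovered $\KK(A,B)$ from stable homotopy classes of unbounded modules over a countably generated dense subalgebra. Deeley, Goffeng and Mesland \cite{DGM26} recently did the same for the bordism relation, and treated several larger subalgebras as well. They also found dense subalgebras, such as $L^1(G)$ for amenable $G$, over which the bounded transform is neither injective nor surjective. Those examples depend on prescribing the subalgebra, whereas ours exclude all choices at once. Choi \cite{Cho26} develops a different $\KK$-theory for non-separable algebras, using nets of operators. Here $\KK$ always has Kasparov's original meaning.

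The proof of Theorem~\ref{main:iso} follows the strategy of \cite{DM20}, which builds on \cite{BJ83,Kuc00,MR16}. The additional ingredient is simultaneous tridiagonalisation, a method going back to Elliott \cite{Ell74} and familiar from the study of corona algebras \cite{Far11,MV18}. Vaccaro \cite{Vac18} obtained sequential quasicentral approximate units on Hilbert space for densities below the smaller cardinal $\mathfrak p$. Theorem~\ref{main:comm} uses Seever's theorem \cite{See68} and the description of the symbol algebra by Berger and Coburn \cite{BC87}. Its proof is in the spirit of the Johnson--Parrott theorem \cite{JP72}, and sets of asymptotically small measure play a similar role in a construction of Plebanek (see \cite{KSZ23}). The first step towards Theorem~\ref{main:random} is modelled on the localisation picture of $K$-homology \cite{DWW18}.

Section~\ref{sec:cycles} collects the facts about cycles that we need. Theorems~\ref{main:iso}, \ref{main:sharp}, \ref{main:comm} and \ref{main:random} are proved in Sections~\ref{sec:iso}, \ref{sec:sharp}, \ref{sec:comm} and \ref{sec:random}, respectively.

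\subsubsection*{Notation and conventions}

The $C^*$-algebras $A$ and $B$ are $\sigma$-unital and $\Z_2$-graded. From Section~\ref{sec:sharp} on, $A$ is trivially graded. Hilbert modules are countably generated, and commutators are graded. The adjointable and the compact operators on $E$ are denoted by $\End_B^*(E)$ and $\K(E)$, and $E^\op$ is $E$ with the opposite grading. We write $x\equiv y$ if $x-y$ is compact, and $\N=\{0,1,\dots\}$. Numbered references to \cite{DM20} follow the arXiv version of July 2019.

\section{Unbounded cycles}\label{sec:cycles}

\subsection{The homotopy group}

Let $\D$ be a regular self-adjoint operator on $E$. Then $\Lip(\D)$ consists of the $T\in\End_B^*(E)$ which preserve $\Dom\D$ and for which $[\D,T]$ extends to an adjointable operator. The subalgebra $\Lip^0(\D)$ is defined by requiring also that $T(1+\D^2)^{-1/2}$ and $T^*(1+\D^2)^{-1/2}$ be compact. For odd $\D$ it is a graded $*$-algebra whose norm closure contains $\K(E)$.

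\begin{defn}[\cite{DM20}]
An \emph{unbounded $A$-$B$-cycle} is a triple $(\pi,E,\D)$, with $E$ a graded Hilbert $B$-module, $\pi\colon A\to\End_B^*(E)$ a graded $*$-homomorphism and $\D$ odd, regular and self-adjoint, such that $\pi(A)\subset\overline{\Lip^0(\D)}$. A \emph{homotopy} is an unbounded $A$-$C([0,1],B)$-cycle. It connects its localisations at $0$ and $1$, up to unitary equivalence.
\end{defn}

Homotopy is an equivalence relation, written $\sim$. The classes form an abelian group $\UKK(A,B)$, and $\beta$ is a well-defined homomorphism \cite[Propositions 1.7 and 2.3, Theorem 4.15]{DM20}. Cycles with $\pi=0$ are null-homotopic \cite[Lemma 3.2]{DM20}. None of this uses separability.

Cycles pull back along $*$-homomorphisms, and $\beta$ is natural in $A$. Hence a failure of injectivity or surjectivity for a direct summand of $A$ is also a failure for $A$. A character $\chi$ of a trivially graded algebra gives the cycle $(\chi,\C,0)$, whose class in either group we denote by $[\chi]$.

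\begin{lem}\label{lem:basic}
Let $(\pi,E,\D)$ be an unbounded cycle.
\begin{enumerate}
\item $[F_\D,T]$ is compact for every $T\in\Lip^0(\D)$.
\item The contractions $e_m=(1+m^{-2}\D^2)^{-1}$ converge strongly to $1$. For each $a\in A$, the operator $e_m\pi(a)$ is compact and $\|[e_m,\pi(a)]\|\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T\in\Lip^0(\D)$ be homogeneous, $\epsilon=(-1)^{\deg T}$ and $r_\mu=(\D+i\mu)^{-1}$. Then
\[
r_\mu T-\epsilon\,T r_{\epsilon\mu}=-\epsilon\,r_\mu[\D,T]r_{\epsilon\mu}.
\]
The left side is compact, and the right side has norm at most $\mu^{-2}\|[\D,T]\|$. On $\Dom\D$ we have $F_\D=\frac1\pi\int_0^\infty(r_\mu+r_{-\mu})\,ds$ with $\mu=(1+s^2)^{1/2}$. So $[F_\D,T]$ is a norm-convergent integral of compact operators. Next, $e_m=\frac{im}2(r_m-r_{-m})$ gives $\|[e_m,T]\|\le m^{-1}\|[\D,T]\|$, and (2) follows by approximation.
\end{proof}

The next lemma is a version of functional dampening.

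\begin{lem}[{cf.\ \cite[Proposition 2.6]{DM20}}]\label{lem:damp}
Let $(\pi,E,\D)$ be an unbounded cycle, and let $f\colon\R\to\R$ be odd and continuous with $\lim_{x\to\infty}f(x)=\infty$. Suppose that $\pi(A)$ lies in the closed span of a set $W\subset\Lip^0(\D)\cap\Lip(f(\D))$. Then $(\pi,E,\D)\sim(\pi,E,f(\D))$.
\end{lem}
\begin{proof}
Put $f_t(x)=(1-t)x+tf(x)$. The odd operators $f_t(\D)$ have the common core $\Dom\D\cap\Dom f(\D)$, on which they depend affinely on $t$. By \cite[Lemma 1.15]{DM20} they define a regular self-adjoint operator $\widetilde\D$ on $C([0,1],E)$. Each $w\in W$ preserves this core, and $[f_t(\D),w]=(1-t)[\D,w]+t[f(\D),w]$. Hence $w\in\Lip(\widetilde\D)$. For large $|x|$ we have $|f_t(x)|\ge\min\{|x|,|f(x)|\}$, so $t\mapsto(f_t\pm i)^{-1}$ is a continuous path in $C_0(\R)$. Therefore $w\in\Lip^0(\widetilde\D)$.
\end{proof}

\subsection{Doubling}\label{sec:double}

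By a locally compact perturbation, a Kasparov module $(\pi,E,F)$ can be made to satisfy $F=F^*$ and $F^2\le1$ \cite[\S17.4]{Bla98}. For a homotopy, this does not alter endpoints which already have these properties. On $\hat E=E\oplus E^\op$ put $\hat\pi=\pi\oplus0$ and
\[
\hat F=\begin{pmatrix}F&(1-F^2)^{1/2}\\(1-F^2)^{1/2}&-F\end{pmatrix}.
\]
Then $(\hat\pi,\hat E,\hat F)$ has the same class as $(\pi,E,F)$, and $\hat F^2=1$. For an unbounded cycle $(\pi,E,\D)$ we put
\[
\hat\D=\begin{pmatrix}\D&1\\1&-\D\end{pmatrix},\qquad\text{so that}\qquad \hat\D^2=(1+\D^2)\oplus(1+\D^2),\qquad \sgn\hat\D=\hat{F_\D}.
\]
If $w\in\Lip^0(\D)$, then $w\oplus0\in\Lip^0(\hat\D)$. Scaling the off-diagonal entries to zero and discarding the summand with zero representation gives $(\hat\pi,\hat E,\hat\D)\sim(\pi,E,\D)$.

\subsection{Essential unitaries}\label{sec:ess}

Let $\rho$ represent a trivially graded algebra $A$ on a separable Hilbert space $H$. An operator $U$ is \emph{$\rho$-admissible} if $U^*U\equiv UU^*\equiv1$ and $[U,\rho(a)]\equiv0$ for all $a\in A$. We then write $[\rho,U]\in\KK(A,\C)$ for the class of $\left(\begin{smallmatrix}0&U^*\\U&0\end{smallmatrix}\right)$ on $H\oplus H^\op$. This class is constant along norm-continuous paths of admissible operators, and $[\rho,1]=0$. If $R$ is an admissible self-adjoint unitary, the path $e^{i\pi t(1-R)/2}U$ shows that
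\begin{equation}\label{eq:symm}
[\rho,RU]=[\rho,U].
\end{equation}
A projection $p\in A$ defines a $*$-homomorphism $\C\to A$, and hence an index $\KK(A,\C)\to\Z$. On $[\rho,U]$ this is the Fredholm index of $\rho(p)U\rho(p)$ on $\rho(p)H$.

\section{The isomorphism below the bounding number}\label{sec:iso}

\subsection{The lifting construction}

A \emph{growth function} is a continuous function $\lambda\colon[0,\infty)\to[1,\infty)$ which tends to infinity.

\begin{lem}\label{lem:growth}
Let $\Delta$ be an even, positive, regular self-adjoint operator on $E$. Let $\mathcal S\subset\End_B^*(E)$ and $\mathcal T\subset\K(E)$ have cardinality less than $\fb$, and suppose that $s(1+\Delta)^{-1}$ and $s^*(1+\Delta)^{-1}$ are compact for $s\in\mathcal S$. Then there is a growth function $\lambda$ such that $L=\lambda(\Delta)$ satisfies $\mathcal S\subset\Lip(L)$, and $tL$ extends to an adjointable operator for each $t\in\mathcal T$.
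\end{lem}
\begin{proof}
We may assume that both sets are closed under adjoints. Let $\phi_n$ equal $1$ on $[0,n]$, vanish on $[n+1,\infty)$ and be affine in between. Put $v_n=\phi_n(\Delta)$. Then $sv_n$ is compact, and $(1-v_m)k\to0$ for compact $k$. So there are $g_s,g_t\in\N^\N$ with
\[
\|(1-v_m)sv_n\|\le2^{-n}\quad(m\ge g_s(n)),\qquad \|(1-v_m)t\|\le2^{-n}\quad(m\ge g_t(n)).
\]
There are fewer than $\fb$ of these functions. Hence some $g$ with $g(n)>n$ eventually dominates each of them. Set $n_1=1$, $n_{k+1}=g(n_k)$ and $u_k=v_{n_k}$. Then $u_{k+1}u_k=u_k$, and for each $s$ and $t$,
\begin{equation}\label{eq:tri}
\|(1-u_{k+1})su_k\|\le2^{-k},\qquad\|(1-u_{k+1})t\|\le2^{-k}\qquad\text{for all large }k.
\end{equation}
Take $\lambda=1+\sum_{k\ge1}(1-\phi_{n_k})$. By \eqref{eq:tri}, the series $Lt^*=t^*+\sum_k(1-u_k)t^*$ converges in norm. Its adjoint extends $tL$.

Put $d_0=u_1$ and $d_k=u_{k+1}-u_k$ for $k\ge1$. On the core $\bigcup_ku_kE$ we have $1=\sum d_k$ and $L=\sum(k+1)d_k$, with finite sums on each vector. For $\xi,\eta$ in this core,
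\begin{equation}\label{eq:form}
\langle L\eta,s\xi\rangle-\langle\eta,sL\xi\rangle=\sum_{j,k}(j-k)\langle\eta,d_jsd_k\xi\rangle.
\end{equation}
If $j\ge k+4$, then $d_jsd_k=d_j(1-u_{j-1})su_{j-2}d_k$, which has norm at most $2^{2-j}$ for large $j$. Applying this also to $s^*$, we see that $\sum_{|j-k|\ge4}(j-k)d_jsd_k$ converges absolutely. For fixed $r\in\Z$, the map $V_r\xi=(d_{k+r}\xi)_{k\in\N}$ is an adjointable contraction $E\to\ell^2(\N,E)$, where $d_j=0$ for $j<0$. So each remaining diagonal $\sum_kd_{k+r}sd_k=V_r^*(1\otimes s)V_0$, with $|r|\le3$, is adjointable too.

Thus \eqref{eq:form} equals $\langle\eta,R\xi\rangle$ for an adjointable operator $R$. Since $L$ is self-adjoint, $s\xi\in\Dom L$ and $Ls\xi=sL\xi+R\xi$. This extends from the core to $\Dom L$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $F$ be an odd self-adjoint unitary on $E$ which commutes with an operator $\Delta$ as above. Let $W$ be a set of fewer than $\fb$ homogeneous operators such that $[F,w]$, $w(1+\Delta)^{-1}$ and $w^*(1+\Delta)^{-1}$ are compact for $w\in W$. Then $W\subset\Lip^0(F\lambda(\Delta))$ for some growth function $\lambda$.
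\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:growth} with $\mathcal S=W$ and $\mathcal T=[F,W]$. The operator $FL$ is odd, regular and self-adjoint on $\Dom L$, and $[FL,w]=F[L,w]+[F,w]L$ extends to an adjointable operator. Finally, $(1+(FL)^2)^{-1/2}=(1+L^2)^{-1/2}$ is a $C_0$-function of $\Delta$.
\end{proof}

\subsection{Lifting cycles and homotopies}

\begin{proof}[Proof of Theorem~\ref{main:iso}]
Fix a set $\A\subset A$ of fewer than $\fb$ homogeneous elements with dense span.

\emph{Surjectivity.} Let $(\pi,E,F)$ be a Kasparov module. After doubling, $F=F^*$ and $F^2=1$. Choose an even strictly positive $k\in\K(E)$. Replacing it by $k+FkF$, we may assume that it commutes with $F$. Proposition~\ref{prop:lift}, with $\Delta=k^{-1}$ and $W=\pi(\A)$, gives an unbounded cycle $(\pi,E,FL)$. Since $L$ has compact resolvent, $F_{FL}\equiv F$.

\emph{Injectivity.} Let $(\pi_j,E_j,\D_j)$, for $j=0,1$, be unbounded cycles, and let $(\pi,E,F)$ be a homotopy between their bounded transforms with $F=F^*$ and $F^2\le1$. We identify its endpoints with $(\pi_j,E_j,F_{\D_j})$. Choose an even strictly positive $k\in\K(\hat E)$ commuting with $\hat F$. Following \cite[Proposition 2.8]{DM20}, put
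\[
h=t(1-t)k+\big((1-F^2)\oplus(1-F^2)\big),
\]
where $t$ is the coordinate on $[0,1]$. This operator commutes with $\hat F$, and $\hat\pi(a)h$ is compact for all $a\in A$. For $0<t<1$, the localisation $h_t\ge t(1-t)k_t$ has dense range by \cite[Corollary 10.2]{Lan95}. So does $h_j=\hat\D_j^{-2}$ for $j=0,1$. Dense range can be checked on localisations \cite[Corollary A.3]{DM20}, so $\Delta=h^{-1}$ is positive, regular and self-adjoint.

Choose sets $W_j\subset\Lip^0(\D_j)$ of fewer than $\fb$ homogeneous elements whose closed spans contain $\pi_j(A)$, and put $\hat W_j=W_j\oplus0$. By Lemma~\ref{lem:basic}(1), the commutators of $\hat W_j$ with $\sgn\hat\D_j$ are compact. We apply Proposition~\ref{prop:lift} on the module $\hat E\oplus\hat E_0\oplus\hat E_1$ over $C([0,1],B)\oplus B\oplus B$, to the operators
\[
\hat F\oplus\sgn\hat\D_0\oplus\sgn\hat\D_1\qquad\text{and}\qquad\Delta\oplus\hat\D_0^2\oplus\hat\D_1^2.
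\]
For $W$ we take the union of $\hat\pi(\A)$, $\hat W_0$ and $\hat W_1$, each acting on its own summand. We obtain a single growth function $\lambda$ with
\[
\hat\pi(\A)\subset\Lip^0(\hat F\lambda(\Delta)),\qquad\hat W_j\subset\Lip^0(f(\hat\D_j)).
\]
Here $f$ is a continuous odd function with $f(x)=\lambda(x^2)$ for $x\ge1$; note that the spectrum of $\hat\D_j$ does not meet $(-1,1)$. So $(\hat\pi,\hat E,\hat F\lambda(\Delta))$ is an unbounded homotopy with endpoints $f(\hat\D_j)$. By Lemma~\ref{lem:damp} and Section~\ref{sec:double},
\[
\D_0\sim\hat\D_0\sim f(\hat\D_0)\sim f(\hat\D_1)\sim\hat\D_1\sim\D_1.\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $\A\subset A$ is a dense graded $*$-subalgebra of linear dimension less than $\fb$. We may use a homogeneous basis of $\A$ throughout the proof, and take $W_j$ to be its image if $\pi_j(\A)\subset\Lip^0(\D_j)$. Then $\A$ acts in $\Lip^0$ for all cycles and homotopies that occur. So Theorem~\ref{main:iso} also holds for unbounded Kasparov modules in the original sense of \cite{BJ83} over this fixed subalgebra. This extends \cite[Proposition 2.12]{DM20}.
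\end{remark}

\section{Failure at the bounding number}\label{sec:sharp}

\subsection{Tame representations}

\begin{defn}
A representation $\pi$ of $A$ on a separable Hilbert space is \emph{tame} if there is a sequence of contractions $e_m$, converging strongly to $1$, such that $e_m\pi(a)$ is compact and $\|[e_m,\pi(a)]\|\to0$ for each $a\in A$.
\end{defn}

Let $(\pi,E,\D)$ be an unbounded $A$-$B$-cycle and $\sigma\colon B\to M_d(\C)$ a representation. Compact operators on $E$ act compactly on the Hilbert space $E\otimes_\sigma\C^d$. By Lemma~\ref{lem:basic}(2), the representation $\pi\otimes1$ on this space is tame. In particular, every localisation of a homotopy of $A$-$\C$-cycles is tame.

\begin{lem}\label{lem:wild}
Let $\pi$ be a representation of a unital algebra $A$, and let $\mathcal F\subset\N^\N$ be unbounded. Suppose there are contractions $a_f\in A$, for $f\in\mathcal F$, and unit vectors $\xi_n$ and $\xi_{n,k}$ such that
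\[
\pi(a_f)\xi_n=\xi_{n,f(n)},\qquad\text{and}\qquad\xi_{n,k}\to0\text{ weakly as }k\to\infty\text{ for each }n.
\]
Then $\pi$ is not tame.
\end{lem}
\begin{proof}
Suppose $e_m$ is as in the definition. Choose $m(n)\ge n$ with $\|(1-e_{m(n)})\xi_n\|\le\frac14$. Since $e_{m(n)}\pi(1)$ is compact, there is $g(n)$ such that $\|e_{m(n)}\pi(1)\xi_{n,k}\|\le\frac14$ for $k>g(n)$. Some $f\in\mathcal F$ satisfies $f(n)>g(n)$ infinitely often. For those $n$,
\[
\|e_{m(n)}\pi(a_f)\xi_n\|\le\tfrac14,\qquad\|\pi(a_f)e_{m(n)}\xi_n\|\ge\tfrac34.
\]
This contradicts $\|[e_m,\pi(a_f)]\|\to0$.
\end{proof}

\subsection{Two type I algebras}

Fix an unbounded family $\mathcal F$ of cardinality $\fb$. On $H_0=\ell^2(\N\times\Z)$ define commuting unitaries by $U_f\delta_{n,k}=\delta_{n,k+f(n)}$, and put
\[
M=C^*(U_f:f\in\mathcal F)+\K(H_0),\qquad H_1=\C\oplus H_0.
\]
Our first algebra, with a distinguished ideal, is
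\[
A_1=\{(x,y)\in M\oplus M:x\equiv y\},\qquad I_1=\K(H_0)\oplus0.
\]
The second algebra $A_2$ consists of the norm-continuous paths $\gamma\colon[0,1]\to\End^*_\C(H_1)$ such that $\gamma(t)\equiv\gamma(0)$ for all $t$, and
\[
\gamma(0)=\chi_0(\gamma)\oplus x,\qquad\gamma(1)=\chi_1(\gamma)\oplus x
\]
for some $x\in M$ and scalars $\chi_0(\gamma),\chi_1(\gamma)$. It has the ideal $I_2=C_0((0,1),\K(H_1))$, and $\gamma\mapsto(\chi_0(\gamma),\chi_1(\gamma),x)$ identifies $A_2/I_2$ with $\C\oplus\C\oplus M$. Since $M/\K(H_0)$ is commutative, both algebras are of type~I. They are unital and have density at most $\fb$.

\begin{lem}\label{lem:invisible}
For $i=1,2$, every tame representation of $A_i$ vanishes on $I_i$.
\end{lem}
\begin{proof}
Put $a_f=(U_f,U_f)\in A_1$, or let $a_f\in A_2$ be the constant path $1\oplus U_f$. Suppose $\pi(I_i)\ne0$. By the representation theory of the compact operators, the essential subspace of $\pi(I_i)$ has the form $H'\otimes H_0$ or $H'\otimes H_1$, with $H'\ne0$. On it, $a_f$ acts as $1\otimes U_f$ or $1\otimes(1\oplus U_f)$. For a unit vector $\eta\in H'$, Lemma~\ref{lem:wild} applies to $\xi_n=\eta\otimes\delta_{n,0}$ and $\xi_{n,k}=\eta\otimes\delta_{n,k}$.
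\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sharp}]
Let $(x,y)\in A_1$ act as $x\oplus y$ on $H_0\oplus H_0^\op$, and let $F$ interchange the summands. This Kasparov module has index $1$ on the projection $(p,0)$, where $p$ has rank one. By Lemma~\ref{lem:invisible}, $(p,0)$ acts as zero in every unbounded $A_1$-$\C$-cycle. So $\beta$ is not surjective for $A_1$.

Next let $\gamma\in A_2$ act on $C([0,1],H_1\oplus H_1^\op)$ by $t\mapsto\gamma(t)\oplus\gamma(0)$, and again let $F$ interchange the summands. This is a homotopy of Kasparov modules. At $t=0$ it is degenerate. At $t=1$ it is the sum of a degenerate module and a module representing $[\chi_1]-[\chi_0]$. Hence $[\chi_0]=[\chi_1]$ in $\KK(A_2,\C)$.

Suppose that an unbounded homotopy $(\pi,E,\D)$ connects $\chi_0$ and $\chi_1$. All its localisations vanish on $I_2$, so $\pi(I_2)=0$. Its bounded transform is then a homotopy between $\chi_0$ and $\chi_1$ over $\C\oplus\C\oplus M$. This is impossible, as their indices on $(1,0,0)$ are $1$ and $0$. So $\beta$ is not injective for $A_2$.

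Take $A=A_1\oplus A_2$. Its density is at most $\fb$, and it equals $\fb$ by Theorem~\ref{main:iso}.
\end{proof}

\section{Commutative counterexamples}\label{sec:comm}

\subsection{Functions of vanishing oscillation}

Let $Z\subset\Z^2$ be an infinite graph in which each edge joins points at Euclidean distance $1$. Fix a finite, possibly empty, family of disjoint subsets of $Z$, which we call \emph{frozen}; their points are also called frozen. Put $\Omega_z=z+[0,1)^2$ and $\Omega=\bigcup_{z\in Z}\Omega_z$, with Lebesgue measure $|\cdot|$. Functions on $Z$ are regarded as step functions on $\Omega$.

Let $C_h$ be the algebra of bounded functions $g$ on $Z$ which are constant on each frozen set, and for which $g(z)-g(z')\to0$ as the edge $\{z,z'\}$ tends to infinity. Define a closed ideal of $L^\infty(\Omega)$ by
\[
I=\Big\{a\in L^\infty(\Omega):\ \lim_{z\to\infty}\int_{\Omega_z}|a|=0,\ \text{ and }a|_{\Omega_z}=0\text{ for frozen }z\Big\}.
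\]
Then $Q=C_h+I$ is a unital commutative $C^*$-algebra. We call a measurable set $S\subset\Omega$ \emph{thin} if $1_S\in I$.

A compact space $X$ is an \emph{F-space} if for every real $u\in C(X)$ there is $e\in C(X)$ with $eu_+=u_+$ and $eu_-=0$. Seever \cite{See68} proved that weak$^*$-convergent sequences in $C(X)^*$ then converge weakly. Equivalently, every bounded linear map from $C(X)$ to a separable Banach space is weakly compact (see \cite[Chapter VI]{DU77}).

\begin{lem}\label{lem:Fspace}
If $S$ is thin, then the spectrum of $Q/(1-1_S)I$ is an F-space.
\end{lem}
\begin{proof}
This quotient is $L^\infty(S)\oplus C_h/(C_h\cap I)$. The first summand clearly has the required property. For the second, let $g\in C_h$ be real. Choose $r_{k+1}\ge r_k+k$ so that $|g(z)-g(z')|\le k^{-2}$ on all edges with $|z|\ge r_k$. Let $\ell\ge1$ be the piecewise affine function with $\ell(r_k)=k$, and put
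\[
e(z)=\max\big\{0,\min\{1,\ell(|z|)g(z)\}\big\}.
\]
The differences of $\ell(|z|)g(z)$ along edges tend to zero, and so do those of $e$. Also $eg_-=0$ and $0\le(1-e)g_+\le1/\ell(|z|)$. On a frozen set where $g\le0$ we have $e=0$. On one where $g>0$ we have $e=1$ except at finitely many points, and we redefine $e$ to be $1$ there. Now $e\in C_h$ and $(1-e)g_+\in C_h\cap I$.
\end{proof}

\subsection{Extension to the bidual}

\begin{lem}\label{lem:thin}
Let $\pi$ be a countable direct sum of tame representations of $Q$. Then $\pi$ vanishes on $(1-1_S)I$ for some thin set $S$.
\end{lem}
\begin{proof}
Let $z$ be a point which is not frozen, so that $L^\infty(\Omega_z)\subset I$. We first show that the vector functionals of a tame representation $\pi'$ are singular on $L^\infty(\Omega_z)$. Otherwise, projecting onto the normal part of this representation gives a vector $\xi$ with $\langle\xi,\pi'(a)\xi\rangle=\int aw$ for some nonzero $w\in L^1(\Omega_z)$. Choose disjoint sets $Y_n\subset\Omega_z$ with $\int_{Y_n}w>0$, and let $\xi_n$ be the normalisation of $\pi'(1_{Y_n})\xi$. With $x$ the first coordinate, put
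\[
\xi_{n,k}=\pi'(e^{ikx}1_{Y_n})\xi_n,\qquad a_f=\sum_ne^{if(n)x}1_{Y_n}\in L^\infty(\Omega_z)\qquad(f\in\N^\N).
\]
By the Riemann--Lebesgue lemma, $\xi_{n,k}\to0$ weakly as $k\to\infty$. This contradicts Lemma~\ref{lem:wild}.

Take an orthonormal basis in each summand of $\pi$, and sum the vector functionals with positive summable weights. This gives a positive functional $\mu$ on $Q$ such that $\mu(a^*a)=0$ implies $\pi(a)=0$. It is singular on each $L^\infty(\Omega_z)$ as above. So every nonzero projection of $L^\infty(\Omega_z)$ dominates a nonzero projection annihilated by $\mu$ \cite[Theorem III.3.8]{Tak79}. By exhaustion, there are sets $T_z\subset\Omega_z$ with
\[
|T_z|\le(1+|z|)^{-1},\qquad\mu(1_{\Omega_z\setminus T_z})=0.
\]
For frozen $z$ put $T_z=\emptyset$.

Let $c$ be the supremum of $\mu(1_S)$ over all thin sets. Choose thin sets $S_0\subset S_1\subset\cdots$ with $\mu(1_{S_j})\to c$. If $j(z)\to\infty$ slowly enough, then
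\[
S=\bigcup_{z\in Z}\big(T_z\cup(S_{j(z)}\cap\Omega_z)\big)
\]
is thin. Each $S_j\setminus S$ lies in finitely many sets $\Omega_z\setminus T_z$ with $z$ not frozen. Hence $\mu(1_S)=c$. If $a\in(1-1_S)I$ and $\varepsilon>0$, then $S'=\{|a|>\varepsilon\}$ is thin and disjoint from $S$. So $\mu(1_{S'})=0$, and $\|\pi(a)\|\le\varepsilon$.
\end{proof}

\begin{prop}\label{prop:bidual}
Let $B$ be one of $\C$, $\Cl_1$ and $C([0,1])$, and let $(\pi,E,\D)$ be an unbounded $Q$-$B$-cycle.
\begin{enumerate}
\item The map $\delta\colon Q\to\K(E)$ given by $\delta(a)=[F_\D,\pi(a)]$ is weakly compact.
\item The module $(\pi,E,F_\D)$ extends to a Kasparov $Q^{**}$-$B$-module $(\bar\pi,E,F_\D)$. For each $\xi\in E$, the map $b\mapsto\bar\pi(b)\xi$ is weak$^*$-to-weak continuous.
\end{enumerate}
\end{prop}
\begin{proof}
The algebra $B$ has a faithful representation, on a space $H_B$, which is a countable sum of finite-dimensional ones. So $\End_B^*(E)$ acts faithfully on $\mH=E\otimes_BH_B$, and $Q$ acts there by a countable sum of tame representations. By Lemma~\ref{lem:thin}, $\pi$ factors through $Q/(1-1_S)I$ for some thin $S$. The spaces $E$ and $\K(E)$ are separable. By Lemma~\ref{lem:Fspace} and Seever's theorem, $\delta$ and all the maps $\Phi_\xi(a)=\pi(a)\xi$ are weakly compact. Their second adjoints therefore map $Q^{**}$ into $\K(E)$ and $E$.

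Regard $E$ as a space of operators $H_B\to\mH$, and let $\bar\pi$ be the normal extension of $\pi$ on $\mH$. Given $b\in Q^{**}$, choose a bounded net $a_i$ in $Q$ converging weak$^*$ to $b$. Comparing weak operator limits gives
\[
\bar\pi(b)\xi=\Phi_\xi^{**}(b)\in E,\qquad[F_\D,\bar\pi(b)]=\delta^{**}(b)\in\K(E).
\]
The same holds for $b^*$, so $\bar\pi(b)$ is an even adjointable operator on $E$. Finally, the operator $\bar\pi(b)(1-F_\D^2)=\bar\pi(b)\pi(1)(1-F_\D^2)$ is compact.
\end{proof}

\subsection{Bounded cycles without unbounded counterparts}

Let $\rho$ be the multiplication representation of $Q$ on $L^2(\Omega)$. Define an isometry $V\colon\ell^2(Z)\to L^2(\Omega)$ by $V\delta_z=1_{\Omega_z}$. If $a\in I$, then $\rho(a)V$ is compact, since $V^*\rho(|a|^2)V$ is diagonal with entries tending to zero. If $g\in C_h$, then $\rho(g)V=Vg$.

Let $\sigma$ be a permutation of $Z$ which moves points by a bounded graph distance. As an operator on $\ell^2(Z)$, it commutes with $C_h$ modulo compact operators. Hence the unitary
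\[
U_\sigma=V\sigma V^*+1-VV^*
\]
is $\rho$-admissible. The map $\sigma\mapsto U_\sigma$ is a group homomorphism.

\begin{prop}\label{prop:notonto}
Let $Q_1$ be the algebra for $Z=\N\times\Z$, with only the edges $\{(m,i),(m,i+1)\}$ and no frozen sets. Then $\beta\colon\UKK(Q_1,\C)\to\KK(Q_1,\C)$ is not surjective.
\end{prop}
\begin{proof}
Let $\sigma(m,i)=(m,i+1)$. The functions $p_m=1_{\{m\}\times\N}$ are orthogonal projections in $C_h$. The compression of $U_\sigma$ by $p_m$ is the sum of a unilateral shift and an identity operator. So $[\rho,U_\sigma]$ has index $-1$ on every $p_m$.

Now let $(\pi,H,\D)$ be any unbounded cycle, and put $F=F_\D$. The sequence $p_m$ is weakly null. A weakly compact operator on a commutative $C^*$-algebra maps weakly null sequences to norm null sequences (the Dunford--Pettis property \cite[Chapter VI]{DU77}). By Proposition~\ref{prop:bidual}(1), $\|[F,\pi(p_m)]\|\to0$. Also $\|(1-F^2)\pi(p_m)\|\to0$, because $(1-F^2)\pi(1)$ is compact. Hence $\pi(p_m)F\pi(p_m)$ is invertible on $\pi(p_m)H$ for large $m$, and the index on $p_m$ is zero.
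\end{proof}

\begin{prop}\label{prop:notinto}
Let $Q_2$ be the algebra for $Z=\N\times\Z$, with all edges of length $1$ and the frozen sets $R_+=\{(0,i):i\ge0\}$ and $R_-=\{(0,i):i<0\}$. Let $\chi_\pm$ be the character given by the constant value on $R_\pm$. Then $[\chi_+]=[\chi_-]$ in $\KK(Q_2,\C)$, but not in $\UKK(Q_2,\C)$.
\end{prop}
\begin{proof}
Let $s_m$ be the permutation which sends $(m,i)$ to $(m,i+1)$ for all $i$, and fixes the other lines. On the invariant subspace $V\ell^2(\{0\}\times\Z)$, the unitary $U_{s_0}$ is a bilateral shift, and $Q_2$ acts by $\chi_+$ on one half and by $\chi_-$ on the other. On the orthogonal complement, $U_{s_0}$ is the identity. Cutting the shift between its two halves is a rank one perturbation. Therefore
\[
[\rho,U_{s_0}]=[\chi_-]-[\chi_+].
\]
On the other hand, $s_ms_{m+1}^{-1}$ is the product of the two involutions $(m,i)\leftrightarrow(m+1,i)$ and $(m,i)\leftrightarrow(m+1,i+1)$. We have
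\[
s_0=\Big(\prod_{m\text{ even}}s_ms_{m+1}^{-1}\Big)\Big(\prod_{m\text{ odd}}s_ms_{m+1}^{-1}\Big),
\]
and within each bracket the factors have disjoint supports. So $s_0$ is a product of four involutions, each moving points by distance at most $2$. By \eqref{eq:symm}, $[\rho,U_{s_0}]=0$.

The two characters are distinct. Indeed, the function $i/\sqrt{m^2+i^2}$, given the value $1$ at the origin, lies in $C_h$ and equals $\pm1$ on $R_\pm$. So there is a projection $p\in Q_2^{**}$ on which the normal extensions of $\chi_+$ and $\chi_-$ take the values $1$ and $0$.

Suppose that an unbounded homotopy connects $\chi_+$ and $\chi_-$. By Proposition~\ref{prop:bidual}(2), its bounded transform extends to a Kasparov $Q_2^{**}$-$C([0,1])$-module. Localisation is a bounded linear map, so the continuity statement there shows that the endpoints are the normal extensions of $\chi_\pm$. Their indices on $p$ differ, which is a contradiction.
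\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:comm}]
For (1), let $X$ be the spectrum of $Q_1\oplus Q_2$ and apply Propositions~\ref{prop:notonto} and~\ref{prop:notinto}. This algebra has cardinality $\fc$ and contains $\ell^\infty$, so its density is $\fc$.

For (2), let $Q$ be the algebra for $Z=\Z^2$, with all edges of length $1$ and no frozen sets. Berger and Coburn \cite{BC87} showed that $A$ consists of the sums of a bounded function whose oscillation on unit discs tends to zero at infinity, and a bounded function whose mean square on unit discs tends to zero. Thus $A=Q$, and it contains the unitary $u(z)=z/|z|$. The Toeplitz operator $PuP$ is a weighted shift whose weights are positive and tend to $1$. So it has index $-1$, and the class of $2P-1$ has nonzero pull-back along the map $C(\mathbb T)\to Q$ defined by $u$.

In $Q^{**}$, the unitary $u$ has a self-adjoint logarithm. Hence $C(\mathbb T)\to Q^{**}$ factors through the continuous functions on an interval, whose odd $K$-homology vanishes. By Proposition~\ref{prop:bidual}(2), every class in the image of $\beta\colon\UKK(Q,\Cl_1)\to\KK(Q,\Cl_1)$ pulls back to zero on $C(\mathbb T)$.
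\end{proof}

\section{Commutative algebras of small density}\label{sec:random}

To prove Theorem~\ref{main:random}, we concentrate a given class on a sequence of finite-dimensional spaces, and then replace spectral measures by finite random samples. The following lemma lifts the resulting module.

\subsection{Block-diagonal and tridiagonal modules}

\begin{lem}\label{lem:block}
Let $(\pi,H,F)$ be a Kasparov $A$-$\C$-module such that $H=\bigoplus_nH_n$ for finite-dimensional, graded, $\pi$-invariant subspaces $H_n$. Then its class lies in the image of $\beta$.
\end{lem}
\begin{proof}
Doubling preserves the hypothesis, so assume $F=F^*$ and $F^2=1$. Let $\Delta$ equal $n$ on $H_n$. Lemma~\ref{lem:growth}, with $\mathcal S=\{F\}$, gives an operator $L_0=\lambda(\Delta)$ which commutes with $\pi(A)$ and has $F\in\Lip(L_0)$. Then $L=\frac12(L_0+FL_0F)\ge1$ is a bounded perturbation of $L_0$. It has compact resolvent and commutes with $F$.

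For $a\in A$, the operator $a'=\frac12(\pi(a)+F\pi(a)F)$ lies in $\Lip(L)$ and commutes with $F$, so $a'\in\Lip^0(FL)$. Since $\pi(a)\equiv a'$, we get $\pi(a)\in\overline{\Lip^0(FL)}$. Thus $(\pi,H,FL)$ is an unbounded cycle, and $F_{FL}\equiv F$.
\end{proof}

\begin{lem}\label{lem:telescope}
Let $A$ be unital and commutative, and let $(\pi,H,F)$ be a Kasparov $A$-$\C$-module with $\pi$ unital, $F=F^*$ and $F^2=1$. Let $\rho=\bigoplus_n\pi$ on $\mH=\ell^2(\N,H)$. Then there is a bounded tridiagonal operator $T$ on $\mH$, with entries in $\K(H)$, such that $1+T$ is $\rho$-admissible and $[\rho,1+T]=[(\pi,H,F)]$.
\end{lem}
\begin{proof}
For a unitary $u\in A$, put $M_{u,m}(x)=\frac1m\sum_{j=0}^{m-1}\pi(u)^jx\pi(u)^{-j}$. These contractions commute with each other and with the maps $x\mapsto[x,\pi(a)]$, and $\|M_{u,m}([F,\pi(u)])\|\le2/m$. The space $[F,\pi(A)]\subset\K(H)$ is separable. Choose unitaries $u_1,u_2,\dots$ whose commutators with $F$ span a dense subspace of it, and put $M_m=M_{u_1,m}\cdots M_{u_m,m}$. Then
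\[
[M_m(F),\pi(a)]=M_m([F,\pi(a)])\to0\qquad\text{for every }a\in A.
\]
Subdividing the polygonal path through $F,M_1(F),M_2(F),\dots$ gives odd self-adjoint contractions $F_n\equiv F$ with
\[
F_0=F,\qquad\|F_{n+1}-F_n\|\to0,\qquad\|[F_n,\pi(a)]\|\to0.
\]
The operators $C_n=(1-F_n^2)^{1/2}$ are compact, and they also satisfy the last two conditions. Let $\Gamma=P_+-P_-$ be the grading of $H$. Each $R_n=F_n+C_n\Gamma$ is a self-adjoint unitary. The block-diagonal operators $\mathbf F,\mathbf C,\mathbf R$ on $\mH$ with these entries commute with $\rho(A)$ modulo compact operators.

Let $S$ be the unilateral shift on $\mH$, and put
\[
\Sigma=P_+S^*-P_-S,\qquad G=\mathbf F+\mathbf C\Sigma.
\]
Write $H_\pm^{(n)}$ for the $n$-th copy of $P_\pm H$. Then $G$ is the direct sum of $F\colon H_+^{(0)}\to H_-^{(0)}$ and of operators
\[
G_n\colon H_+^{(n+1)}\oplus H_-^{(n)}\to H_+^{(n)}\oplus H_-^{(n+1)}\qquad(n\in\N).
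\]
Identifying both sides with $H$, we find $G_n-R_n=(F_{n+1}-F_n)P_+-(C_{n+1}-C_n)P_-$. These differences are compact and tend to zero. So $G$ is $\rho$-admissible, and $[\rho,G]=[(\pi,H,F)]+[\rho,\mathbf R]$. By \eqref{eq:symm}, $[\rho,\mathbf R]=0$ and $[\rho,\mathbf RG]=[\rho,G]$. Finally, $\mathbf RG=1+T$ with $T=\mathbf R\mathbf C(\Sigma-\Gamma)$.
\end{proof}

\subsection{Random sampling}

\begin{proof}[Proof of Theorem~\ref{main:random}]
Represent the given class by $(\pi,H,F)$ with $F=F^*$, $F^2=1$ and $H\ne0$. After adjoining a unit, we may assume that $A$ and $\pi$ are unital. Take $\rho$ and $T$ from Lemma~\ref{lem:telescope}. Choose projections $q_n$ on $H$, of finite rank $d_n\ge1$, such that $q=\bigoplus q_n$ satisfies $qT\equiv T\equiv Tq$.

Identify $\pi(A)''$ with $L^\infty(Y,\nu)$ for a standard probability space $(Y,\nu)$. Let $\A\subset A$ be a dense unital $*$-subalgebra over $\mathbb Q(i)$ of cardinality less than $\covN$. For $a\in\A$, choose a Borel representative $\tilde a$ of $\pi(a)$ with $|\tilde a|\le\|a\|$. Outside a union of $|\A|$ null sets, $a\mapsto\tilde a(y)$ respects the algebraic operations and so extends to a character $\chi_y$ of $A$.

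Let $\nu_n\ll\nu$ be the probability measure of the normal state $d_n^{-1}\Tr(q_n\,\cdot\,q_n)$. By the Radon--Nikodym theorem,
\[
q_n\pi(a)q_n=\int_Y\tilde a\,\omega_n\,d\nu_n
\]
for a Borel function $\omega_n$ whose values are positive operators on $q_nH$ of trace $d_n$. Put $N_n=2^nd_n^2$, and choose points $y_{n,i}$, for $1\le i\le N_n$, independently with law $\nu_n$. For $a\in\A$, the Hilbert--Schmidt norm of
\begin{equation}\label{eq:sample}
\frac1{N_n}\sum_{i=1}^{N_n}\tilde a(y_{n,i})\,\omega_n(y_{n,i})-q_n\pi(a)q_n
\end{equation}
has mean square at most $\|a\|^2d_n^2/N_n=2^{-n}\|a\|^2$. Hence \eqref{eq:sample} tends to zero almost surely. The sample space is a standard probability space, so it is not covered by fewer than $\covN$ null sets. We can therefore fix a sample for which every $y_{n,i}$ defines a character, and \eqref{eq:sample} tends to zero for all $a\in\A$.

On $H_n'=(q_nH)^{N_n}$, let $A$ act on the $i$-th summand by $\chi_{y_{n,i}}$. Let $\rho'$ be the resulting representation on $\mH'=\bigoplus H_n'$. Define $V=\bigoplus V_n\colon\mH\to\mH'$ by
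\[
V_n\xi=\big(N_n^{-1/2}\omega_n(y_{n,i})^{1/2}q_n\xi\big)_i.
\]
The case $a=1$ of \eqref{eq:sample} shows that $V$ is bounded. By \eqref{eq:sample} and density,
\begin{equation}\label{eq:compress}
V^*\rho'(a)V\equiv q\rho(a)q\qquad(a\in A).
\end{equation}
For $x\in\{T,T^*\}$ we have $qx\equiv x$ and $\rho(a)x\equiv x\rho(a)$, and hence $q\rho(a)x\equiv\rho(a)x$. Put $\zeta=\rho'(a)Vx-V\rho(a)x$. Expanding $\zeta^*\zeta$ with \eqref{eq:compress} gives four terms, each equal to $x^*\rho(a^*a)x$ modulo compact operators, with signs $+,-,-,+$. So
\begin{equation}\label{eq:intertwine}
\rho'(a)Vx\equiv V\rho(a)x,\qquad V^*Vx\equiv x.
\end{equation}
Define $V_\theta\colon\mH\to\mH\oplus\mH'$ by $V_\theta\xi=(\cos\theta\,\xi,\sin\theta\,V\xi)$. The relations \eqref{eq:intertwine} persist with $V_\theta$ and $\rho\oplus\rho'$ in place of $V$ and $\rho'$. It follows that $1+V_\theta TV_\theta^*$ is $(\rho\oplus\rho')$-admissible for every $\theta$. Comparing $\theta=0$ and $\theta=\pi/2$ gives
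\[
[(\pi,H,F)]=[\rho,1+T]=[\rho',1+VTV^*].
\]
Since $\rho'$ is a direct sum of finite-dimensional representations, Lemma~\ref{lem:block} completes the proof.
\end{proof}

\begin{thebibliography}{DWW18}\small
\setlength{\itemsep}{0pt}

\bibitem[BJ83]{BJ83} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem[BC87]{BC87} C.~A. Berger and L.~A. Coburn, \emph{Toeplitz operators on the Segal--Bargmann space}, Trans. Amer. Math. Soc. \textbf{301} (1987), 813--829.

\bibitem[Bla98]{Bla98} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem[Bls10]{Bls10} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of set theory, Springer, 2010, 395--489.

\bibitem[Cho26]{Cho26} I.~Choi, \emph{Analytic Kasparov product for non-separable $C^*$-algebras}, arXiv:2610.40351.

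\bibitem[DWW18]{DWW18} M.~Dadarlat, R.~Willett and J.~Wu, \emph{Localization $C^*$-algebras and $K$-theoretic duality}, Ann. $K$-Theory \textbf{3} (2018), 615--630.

\bibitem[DGM26]{DGM26} R.~J. Deeley, M.~Goffeng and B.~Mesland, \emph{Bordisms and unbounded $\KK$-theory}, arXiv:2603.26450.

\bibitem[DU77]{DU77} J.~Diestel and J.~J. Uhl, \emph{Vector measures}, American Mathematical Society, 1977.

\bibitem[DM20]{DM20} K.~van den Dungen and B.~Mesland, \emph{Homotopy equivalence in unbounded $\KK$-theory}, Ann. $K$-Theory \textbf{5} (2020), 501--537; arXiv:1907.04049.

\bibitem[Ell74]{Ell74} G.~A. Elliott, \emph{Derivations of matroid $C^*$-algebras, II}, Ann. of Math. \textbf{100} (1974), 407--422.

\bibitem[Far11]{Far11} I.~Farah, \emph{All automorphisms of the Calkin algebra are inner}, Ann. of Math. \textbf{173} (2011), 619--661.

\bibitem[JP72]{JP72} B.~E. Johnson and S.~K. Parrott, \emph{Operators commuting with a von Neumann algebra modulo the set of compact operators}, J. Funct. Anal. \textbf{11} (1972), 39--61.

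\bibitem[Kaa20]{Kaa20} J.~Kaad, \emph{On the unbounded picture of $\KK$-theory}, SIGMA \textbf{16} (2020), 082.

\bibitem[KSZ23]{KSZ23} J.~K\c{a}kol, D.~Sobota and L.~Zdomskyy, \emph{Grothendieck $C(K)$-spaces and the Josefson--Nissenzweig theorem}, Fund. Math. \textbf{263} (2023), 105--131.

\bibitem[Kas80]{Kas80} G.~G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 571--636.

\bibitem[Kuc00]{Kuc00} D.~Kucerovsky, \emph{A lifting theorem giving an isomorphism of $\KK$-products in bounded and unbounded $\KK$-theory}, J. Operator Theory \textbf{44} (2000), 255--275.

\bibitem[Lan95]{Lan95} E.~C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem[MV18]{MV18} P.~McKenney and A.~Vignati, \emph{Forcing axioms and coronas of $C^*$-algebras}, arXiv:1806.09676.

\bibitem[MR16]{MR16} B.~Mesland and A.~Rennie, \emph{Nonunital spectral triples and metric completeness in unbounded $\KK$-theory}, J. Funct. Anal. \textbf{271} (2016), 2460--2538.

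\bibitem[See68]{See68} G.~L. Seever, \emph{Measures on $F$-spaces}, Trans. Amer. Math. Soc. \textbf{133} (1968), 267--280.

\bibitem[Tak79]{Tak79} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem[Vac18]{Vac18} A.~Vaccaro, \emph{Voiculescu's theorem for nonseparable $C^*$-algebras}, arXiv:1811.09352.

\end{thebibliography}

\end{document}
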